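\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem*{MainTheor}{Main Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mat}{Mat}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\CH}{\mathrm{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\db}{\bar\partial}
\newcommand{\mb}{{\bullet}}

\title{Super-traces of differential operators and the Cauchy kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Feigin, Losev and Shoikhet attached a top degree cohomology class to a
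holomorphic differential operator on a compact complex manifold. They proved
that its integral is the super-trace of the operator, provided that the Euler
characteristic of the bundle is not zero. We give a short proof of this
formula, valid for all bundles. Hochschild chains with coefficients in integral
kernels take the place of Topological Quantum Mechanics and of heat kernels.
One computation with the Cauchy kernel takes the place of the
Riemann-Roch-Hirzebruch theorem.
\end{abstract}

\section*{Introduction}
\subsection*{}
Fix a compact complex manifold $X$ of dimension $n$ and a holomorphic vector
bundle $E$ of rank $r$ on it. Write $\cD$ for the sheaf of holomorphic
differential operators in $E$. A global section $D$ of $\cD$ has two
invariants. One is the number
$$
\str(D)=\sum_{q=0}^n(-1)^q\Tr\bigl(D\,|\,\CH^q(X,E)\bigr).
$$
The other is a class $[D]\in\CH^{2n}(X,\C)$. It arises because $D$ is a
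Hochschild $0$-cycle, and the completed Hochschild complex of the sheaf $\cD$
is quasi-isomorphic to $\C[2n]$. We construct this class in Section 1.

\begin{MainTheor}
For all $X$, $E$ and $D$ as above,
\begin{equation}\label{main}
\str(D)=\int_X[D].
\end{equation}
\end{MainTheor}

Under the assumption $\chi(E)\ne0$ this is the Main Theorem of [FLS]. There the
super-trace is extended to Hochschild chains by an $A_\infty$-morphism, and the
extension is identified by the Riemann-Roch-Hirzebruch theorem together with
the computation of $[\Id]$. The assumption was removed by Engeli and Felder
[EF], who built a cocycle from heat kernel asymptotics and evaluated it with
the help of a triangulation. Ramadoss [R1], [R2] gave another proof. He showed
that the functional of [FLS] does not depend on $E$, carried it by heat kernels
to $(\mathbb P^1)^n$, and computed it there by a case of the algebraic index
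theorem. Related formulas follow from the direct image theorems for Euler and
Hochschild classes of $\cD$-modules, see [SS], [KS], [RTT].

Thus the statement is known, and our purpose is to prove it more simply. The
analysis we need consists of the Dolbeault lemma, the Hodge decomposition and
the Cauchy formula. We use no index theorem, no asymptotic expansion, no
K\"ahler metric and no result of the papers just listed.

\subsection*{The main idea}
We let the coefficients of Hochschild homology vary. A differential operator
has a Schwartz kernel, so there are maps of complexes of $\cD$-bimodules
$$
\cD\longrightarrow\cK^\mb\longleftarrow\cS^\mb,
$$
where $\cK^\mb$ consists of the kernels of all operators in the Dolbeault
complex and $\cS^\mb$ of the smooth ones. The second map is a
quasi-isomorphism, and a smooth kernel has an ordinary super-trace. This gives
at once a functional $\tau$ on the Hochschild homology of $\cD$, with
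$\tau(D)=\str(D)$.

To see that $\tau$ is the integral, it suffices to test it on a form supported
in a coordinate chart. The Hochschild differential then reduces to commutators
with the coordinates. The commutator of $z$ with the Cauchy kernel
$1/\pi(z-w)$ is the constant kernel $1/\pi$. Using this once in each variable,
we replace the test class by an operator of finite rank whose trace is the
required integral.

The ingredients have a history. Passing to a homotopic smoothing operator is
the method of Atiyah and Bott [AB]. Combining the $\db$-equation with the
Koszul complex of the diagonal goes back to Toledo and Tong [TT]. The map
$\cD\to\cK^\mb$ is an analytic form of the Grothendieck-Sato description of
differential operators. That approach is mentioned, and set aside, in [FLS];
for curves see [BS]. Hochschild homology is treated as a derived tensor product
on $X\times X$ in [KS], and a test class supported in a disc is used in [R2].
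Our contribution is to combine these ideas so that higher homotopies never have
to be constructed.

\section{Hochschild homology and the class of an operator}
This section is standard, and we include the proofs for completeness. A sheaf
given on $X^k$ is always replaced by its germs along the diagonal, so that all
sheaves live on $X$. A {\it chart} is an open set $U\subset X$ with holomorphic
coordinates $z_1,\dots,z_n$ and a holomorphic frame of $E$. We put
$\partial_j=\partial/\partial z_j$ and
$\cP=\Mat_r(\C)[\partial_1,\dots,\partial_n]$.

\subsection{Completed chains with coefficients}
The completed tensor power $\cD^{\widehat\otimes k}$ is the sheaf of
holomorphic differential operators in $E^{\boxtimes k}$. In a chart it equals
$\cO_{X^k}\otimes\cP^{\otimes k}$. The product of two adjacent factors extends
to it by the Leibniz rule, and the usual identities persist by continuity.

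Let $E'=E^*\otimes\Lambda^nT^*X$, so that $\cD^{op}$ acts in $E'$ by formal
transposes. The completion of $\cD\otimes\cD^{op}$ is the sheaf of rings $\cR$
of holomorphic differential operators in $E\boxtimes E'$. We denote the two
variables by $x,y$. A {\it bimodule} means a left $\cR$-module. The sheaf $\cD$
is a bimodule: a holomorphic function $g(x,y)$ multiplies the Schwartz kernel
of an operator, and by Taylor's formula the result is again in $\cD$.

The bar complex $\cB_k=\cD^{\widehat\otimes(k+2)}$ is a complex of right
$\cR$-modules through its two outer factors. The usual homotopy shows that it
is a resolution of $\cD$. The Hochschild chains of a bimodule $M$ are
$\cC_k(M)=\cB_k\otimes_\cR M$. In a chart,
\begin{equation}\label{chains}
\cC_k(M)=\bigl(\cO_{X^{k+2}}\otimes_{\cO_{X^2}}M\bigr)\otimes\cP^{\otimes k}.
\end{equation}
So a chain is locally a finite sum of terms
$g(x,y,u_1,\dots,u_k)\,m\otimes P_1\otimes\dots\otimes P_k$, where $g$ is
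holomorphic and $u_i$ is the variable of the factor $P_i$. The differential is
the usual Hochschild differential $b$. Formula (\ref{chains}) has three
consequences.
\begin{itemize}
\item[(a)] Each $\cB_k$ is flat over $\cR$, since $\cO_{X^{k+2}}$ is flat over
$\cO_{X^2}$.
\item[(b)] $\cC_k(\cD)=\cD^{\widehat\otimes(k+1)}$, since only finitely many
Taylor coefficients of $g$ in $y-x$ act on a given $m\in\cD$. Hence $\cC(\cD)$
is the completed Hochschild complex of $\cD$.
\item[(c)] If $M$ is a sheaf of smooth or distributional kernels, a chain can
be multiplied by a smooth function of $x$, by multiplying $m$. This does not
depend on the chart. Hence $\cC_k(M)$ is soft.
\end{itemize}
From now on we {\it normalize} $\cB$ and $\cC$, that is, we divide by the
chains with $1$ in an inner place. The quotient is a direct summand with the
same cohomology, so flatness and softness are preserved.

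For a bounded complex of bimodules $(M^\mb,d_M)$, we place $\cC_k(M^p)$ in
degree $p-k$ and give $\cC(M^\mb)$ the differential $d=d_M+(-1)^pb$. As $X$ has
finite cohomological dimension, the hypercohomology of a complex of soft
sheaves, bounded or not, is computed by its sections. The same holds with
compact supports.

\subsection{The local homology}
In a chart, introduce odd variables $\theta_j,\eta_j$ of degree $-1$, which
stand for $z_j$ and $\partial_j$. They anticommute with each other and with odd
elements of $M^\mb$. For $m\in M^p$ and a monomial $\lambda$ in these
variables, put
\begin{equation}\label{koszul}
d(m\lambda)=(d_Mm)\lambda+(-1)^p\sum_j\Bigl([m,z_j]\,
\frac{\partial\lambda}{\partial\theta_j}+[m,\partial_j]\,
\frac{\partial\lambda}{\partial\eta_j}\Bigr),
\end{equation}
with left derivatives. Antisymmetrization,
$$
\varepsilon(m\,v_1\cdots v_k)=\sum_{\sigma\in\Sigma_k}\mathrm{sgn}(\sigma)\;
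m\otimes v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(k)},
$$
is a map of complexes $M^\mb[\theta,\eta]\to\cC(M^\mb)$. Indeed, it is the
standard map from Lie algebra chains to Hochschild chains [L, \S1.3]. The terms
containing $[v_i,v_j]$ disappear in the normalized complex, because these
commutators are constants. Consider the cycle
$$
c=\theta_1\eta_1\cdots\theta_n\eta_n\in\cD[\theta,\eta].
$$
The next result is due to Wodzicki [W] and to Brylinski and Getzler [BG].

\begin{lemma}
The complex $\cC(\cD)$ has only one non-zero cohomology sheaf, in degree $-2n$.
Over a chart it is the constant sheaf of rank one generated by
$\varepsilon(c)$.
\end{lemma}
\begin{proof}
The matrix trace is a homotopy equivalence from the Hochschild complex of
$\Mat_r(A)$ to that of $A$ [L, \S1.2]. The homotopy only takes matrix entries
and inserts constant matrices, so it acts on completed chains. The trace sends
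$\varepsilon(c)$ to $r\varepsilon(c)$. Hence we may suppose that $r=1$.

Up to signs, $\cR[\theta,\eta]$ is the Koszul complex of the commuting elements
$x_j-y_j$ and $\partial_{x_j}+\partial_{y_j}$. Their symbols form a regular
sequence, with quotient $\mathrm{gr}\,\cD$. So
$\varepsilon\colon\cR[\theta,\eta]\to\cC(\cR)=\cB$ is a map between two flat
resolutions of the right module $\cD$. Tensoring with $\cD$, we see that
$\varepsilon\colon\cD[\theta,\eta]\to\cC(\cD)$ is a quasi-isomorphism.

Write operators with coefficients on the left and replace $\partial_j$ by a
commuting variable $\xi_j$. Then $[\,\cdot\,,z_j]=\partial/\partial\xi_j$ and
$[\,\cdot\,,\partial_j]=-\partial/\partial z_j$. Thus $\cD[\theta,\eta]$ is the
de Rham complex of $\cO[\xi_1,\dots,\xi_n]$ shifted by $2n$, and $c$ is the
function $1$. The Poincar\'e lemma finishes the proof.
\end{proof}

\subsection{The class $[D]$}
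For a chart $U$ we take as generator
$$
c_U=\frac{(2\pi i)^n}{r}\,\varepsilon(c).
$$
The cohomology classes of these cycles agree on overlaps. This is well known,
and it is also proved in Section 3.2, by an argument which does not presuppose
it. Therefore $1\mapsto c_U$ defines an isomorphism $\C[2n]\simeq\cC(\cD)$ in
the derived category, and
\begin{equation}\label{ident}
\bH^0(X,\cC(\cD))=\CH^{2n}(X,\C).
\end{equation}
A global operator $D$ is a cocycle in $\Gamma(X,\cC_0(\cD))$, and $[D]$ is its
class under (\ref{ident}). In Section 4 we match this with the notation of
[FLS].

\section{The trace on Hochschild homology}
\subsection{Kernels}
Let $\cK^p$ be the sheaf of Schwartz kernels of operators of degree $p$ in the
Dolbeault complex $\Omega^{0,\mb}(X,E)$. The differential of $\cK^\mb$ is the
graded commutator $T\mapsto[\db,T]$. Let $\cS^\mb\subset\cK^\mb$ consist of the
smooth kernels.

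A kernel of degree $p$ is a $(0,n+p)$-current on $X\times X$ with values in
$E\boxtimes E'$. After a change of signs depending on the bidegree, the
differential is the operator $\db$ of $X\times X$. So $\cS^\mb$ and $\cK^\mb$
are complexes of bimodules, in which $\cD$ acts by composition on both sides.
By the Dolbeault lemma for forms and for currents [GH, Chapters 0 and 3], both
resolve the sheaf of holomorphic sections of $E\boxtimes E'$, placed in degree
$-n$. Hence $\cS^\mb\to\cK^\mb$ is a quasi-isomorphism. By (a) of Section 1.1,
so is $\cC(\cS^\mb)\to\cC(\cK^\mb)$.

A holomorphic differential operator acts on Dolbeault forms and commutes with
$\db$. This gives a map of complexes of bimodules $\cD\to\cK^\mb$.

\subsection{Construction of $\tau$}
For $T\in\Gamma(X,\cS^0)$, with component $T_q$ on $(0,q)$-forms, put
$$
\Str T=\sum_q(-1)^q\int_X\Tr T_q(x,x).
$$
Integration by parts gives $\Str[A,T]=0$ whenever $A$ is a differential
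operator and $T$ is a smooth kernel of the opposite degree. For a section of
$\cC(\cS^\mb)$ of degree $0$, define $\Str$ as the super-trace of its component
in $\cC_0(\cS^0)=\cS^0$.

\begin{lemma}
The functional $\Str$ vanishes on the coboundaries of
$\Gamma(X,\cC(\cS^\mb))$.
\end{lemma}
\begin{proof}
The relevant component of a coboundary is $[\db,T]+b\gamma$, where
$T\in\Gamma(X,\cS^{-1})$ and $\gamma\in\Gamma(X,\cC_1(\cS^0))$. The first term
has super-trace zero.

For the second, a partition of unity reduces us to $\gamma=m_u\otimes P$ in a
chart. Here $P\in\cP$ and $m_u(x,y)=g(x,y,u)m(x,y)$, with $g$ holomorphic and
$m$ smooth with compact support. Let $T'$ be the kernel obtained from $m_u$ by
putting $u=y$. Then
$$
b\gamma=T'\circ P-(P\circ m_u)|_{u=x}.
$$
Since $P$ differentiates in $x$ here, $P\circ T'=(P\circ m_u)|_{u=y}$. This
kernel agrees with $(P\circ m_u)|_{u=x}$ on the diagonal $x=y$. Hence
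$\Str(b\gamma)=\Str[T',P]=0$.
\end{proof}

By (c) of Section 1.1, global sections compute the hypercohomology of
$\cC(\cS^\mb)$ and of $\cC(\cK^\mb)$. We can therefore define
$$
\tau\colon\ \bH^0(X,\cC(\cD))\longrightarrow\bH^0(X,\cC(\cK^\mb))
\overset{\sim}{\longleftarrow}\bH^0(X,\cC(\cS^\mb))
\overset{\Str}{\longrightarrow}\C.
$$
In other words, to evaluate $\tau$ on a class we find a smooth cocycle which
represents it in $\Gamma(X,\cC(\cK^\mb))$, and take the super-trace.

\subsection{The value on a differential operator}
\begin{lemma}
$\tau(D)=\str(D)$ for every $D\in\Gamma(X,\cD)$.
\end{lemma}
\begin{proof}
Choose Hermitian metrics on $X$ and $E$. The Hodge decomposition
[GH, Chapters 0 and 1] says that $1=\Pi+[\db,\db^*G]$. Here $G$ is the Green
operator, continuous on smooth forms, and $\Pi$ is the orthogonal projector on
the harmonic forms. These are smooth and form a finite-dimensional space
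identified with $\CH^\mb(X,E)$. As $D$ commutes with $\db$,
$$
D=D\Pi+[\db,D\db^*G].
$$
So $D$ is cohomologous to the smooth cocycle $D\Pi$. The number $\Str(D\Pi)$ is
the super-trace of $\Pi D$ on harmonic forms, and $\Pi D$ is the action of $D$
in cohomology.
\end{proof}

\section{The trace is the integral}
\subsection{The computation in a chart}
Let $U$ be a chart. The chain map $\C_U[2n]\to\cC(\cD)|_U$, $1\mapsto c_U$,
followed by extension by zero, induces a map
$$
e_U\colon\CH^{2n}_c(U,\C)\to\bH^0(X,\cC(\cD)).
$$
\begin{lemma}
$\tau\circ e_U=\int_U$.
\end{lemma}
\begin{proof}
We first find an explicit cocycle, and then make it smooth.

\medskip\noindent{\it Step 1.}
Regard a smooth $(0,q)$-form $\alpha$ as the operator of exterior
multiplication, a section of $\cK^q$. For $I=(i_1,\dots,i_p)$ put
$$
\iota(\alpha\wedge dz_{i_1}\wedge\dots\wedge dz_{i_p})
=\alpha\,\theta_{i_1}\cdots\theta_{i_p}\prod_{j\notin I}\theta_j\eta_j.
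$$
We have $[\db,\alpha]=\db\alpha$, $[\alpha,z_j]=0$ and
$[\alpha,\partial_j]=-\partial\alpha/\partial z_j$. Also
$-\partial/\partial\eta_j$ takes $\theta_j\eta_j$ to $\theta_j$. By
(\ref{koszul}), $\iota$ is therefore a chain map from the smooth de Rham
complex $\Omega^\mb_U[2n]$ to $\cK^\mb[\theta,\eta]$, and $\iota(1)=c$.

The de Rham complex is a soft resolution of $\C_U$. So for a $2n$-form $\omega$
with compact support in $U$, the image of $e_U(\omega)$ in
$\bH^0(X,\cC(\cK^\mb))$ is represented by
$(2\pi i)^nr^{-1}\varepsilon\iota(\omega)$. Write
$$
\omega=\alpha\wedge dz_n\wedge\dots\wedge dz_1,\qquad
\alpha=f\,d\bar z_1\wedge\dots\wedge d\bar z_n.
$$
Then $\iota(\omega)=\alpha\,\theta_n\cdots\theta_1$. Moreover
$\int\omega=(2i)^n\int f\,dv$, where $dv$ is the Lebesgue measure.

\medskip\noindent{\it Step 2.}
On compactly supported Dolbeault forms on $\C$, define two operators of degree
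$-1$ by
$$
h(g\,d\bar z)=\frac1\pi\int\frac{g(w)}{z-w}\,dv(w),\qquad
s(g\,d\bar z)=\frac1\pi\int g(w)\,dv(w).
$$
The Cauchy formula says that $[\db,h]=1$. Evidently $[z,h]=s$ and $[\db,s]=0$.
Let $h_j,s_j$ be these odd operators acting in the $j$-th variable of $\C^n$,
tensored with the identity of $\C^r$. Put
$$
\gamma_j=\alpha\,\theta_n\cdots\theta_{j+1}\,s_j\cdots s_1,\qquad
\beta_j=\alpha\,\theta_n\cdots\theta_{j+1}\,(h_j\theta_j)\,s_{j-1}\cdots s_1,
$$
so that $\gamma_0=\iota(\omega)$. The factors $h_j,s_j,\dots,s_1$ in any one
product act in different variables, so the kernel of the product is a tensor
product of distributions. All these kernels vanish for $x$ outside the support
of $f$. Hence $\varepsilon(\gamma_j)$ and $\varepsilon(\beta_j)$ extend by zero
to sections of $\cC(\cK^\mb)$ over $X$.

In one variable (\ref{koszul}) gives $d(h\theta)=\theta+s$. The form $\alpha$
is $\db$-closed and commutes with the coordinates, and the operator in
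$\beta_j$ commutes with $z_{j+1},\dots,z_n$. Therefore
$$
d\beta_j=(-1)^j(\gamma_{j-1}+\gamma_j),\qquad
d(\beta_1+\dots+\beta_n)=(-1)^n\gamma_n-\gamma_0.
$$
So $\iota(\omega)$ is cohomologous to $(-1)^n\gamma_n$.

The operator $\gamma_n=\alpha\,s_n\cdots s_1$ has a smooth kernel. It is
non-zero only on $(0,n)$-forms, where it acts on the $\C^r$-valued coefficient
by $g\mapsto\pi^{-n}f\int g\,dv$. Thus
$\Str\gamma_n=(-1)^nr\pi^{-n}\int f\,dv$, and
$$
\tau(e_U(\omega))=\frac{(2\pi i)^n}{r}\cdot\frac{r}{\pi^n}\int f\,dv
=\int_U\omega.\qedhere
$$
\end{proof}

\subsection{Proof of the Main Theorem}
We first check that the generators $c_U$ agree on overlaps. Let a connected
open set $W$ carry two structures of a chart, with generators $c_W$ and $c'_W$.
By Lemma 1.2 their classes satisfy $c'_W=\lambda c_W$ for a constant $\lambda$.
Since $\cC(\cD)$ has only one cohomology sheaf, the map $e_W$ depends only on
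the class of the generator, and so $e'_W=\lambda e_W$. Lemma 3.1 for the two
charts gives $\lambda=1$. This justifies (\ref{ident}).

Under (\ref{ident}), $e_U$ is the natural map
$\CH^{2n}_c(U,\C)\to\CH^{2n}(X,\C)$. The images of these maps span
$\CH^{2n}(X,\C)$, by a partition of unity. Hence $\tau=\int_X$ by Lemma 3.1,
and Lemma 2.3 gives
$$
\int_X[D]=\tau(D)=\str(D).\qquad\qquad\Box
$$

\section{Comparison with the original formulation}
We have used the sheaf form of the completion, as do [EF] and [R1]. In [FLS]
the completed chains are global: they are Dolbeault forms on $X^{k+1}$ with
values in the differential operators in $E^{\boxtimes(k+1)}$. Their germs along
the diagonal form a complex of soft sheaves. By the Dolbeault lemma it contains
the unnormalized complex $\cC(\cD)$ as a quasi-isomorphic subcomplex. So taking
germs maps the completed Hochschild homology of [FLS] in degree $0$ to
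$\bH^0(X,\cC(\cD))$, and sends the class of $D$ to the class of $D$. The
identification with $\CH^{2n}(X,\C)$ in [FLS] is made by localizing the chains
and fixing a generator of the local homology. It is thus this map followed by
(\ref{ident}), once the constant factor in $c_U$ is agreed on.

That constant is not written down in [FLS], but it is determined by the
requirement there that $[\Id]=(Td(T_X)\,ch(E))_{2n}$. For the trivial bundle of
rank $r$ on $\mathbb P^n$ the right-hand side has integral $r$. By
(\ref{main}), so has our class $[\Id]$. The two normalizations therefore
coincide, and (\ref{main}) is Conjecture 1 of [FLS], with no condition on
$\chi(E)$.

We also obtain the following statement.
\begin{corollary}
Suppose that $X$ is connected and that $\str(D_0)\ne0$ for some $D_0$, for
instance that $\chi(E)\ne0$. Then $\int_X$ is the only linear functional on
$\CH^{2n}(X,\C)$ which takes $[D]$ to $\str(D)$ for all $D$.
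\end{corollary}
\begin{proof}
By (\ref{main}) the integral has this property, and $[D_0]$ is a non-zero
vector of the one-dimensional space $\CH^{2n}(X,\C)$.
\end{proof}

In particular, for $\chi(E)\neq0$ the functional defined in [FLS] by
Topological Quantum Mechanics is the integral. This is the case of the Integral
Conjecture proved there. When all super-traces vanish we have not compared that
functional with $\tau$. Formula (\ref{main}) does not require the comparison,
and for that case of the Integral Conjecture we refer to [R2].

\end{document}
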